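\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Symmetries from one-forms]
{The symmetries of the Landi--Pagani algebras \\ from their one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ot}{\otimes}
\newcommand{\mot}{\mathbin{\dot\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dx}{\dd x}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\alp}{\mathbf{A}_{\ell,p}}
\newcommand{\omlp}{\Omega_{\ell,p}}
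\newcommand{\mlp}{\mathbf{M}_{\ell,p}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Landi and Pagani on the universal bialgebra
coacting on their differential quadratic algebras. One matrix identity decides which
linear substitutions preserve the calculus. It yields the coaction and its universality,
and the coproduct follows by composing two substitutions.
\end{abstract}

\maketitle
\tableofcontents
\parskip 1ex

\section{Introduction}

The linear symmetries of a noncommutative space with quadratic coordinate algebra are
usually described by a bialgebra of quantum matrices. In \cite{lp} Landi and Pagani found
this bialgebra for a family of algebras $\alp$ with four generators and relations
$$
x_\mu x_\nu=\ell_{\mu\nu}\,x_\nu x_\mu+p_{\mu\nu}\,x_{\nu'}x_{\mu'}
$$
(the notation is explained in \S\ref{sec:alg}). The family deforms the polynomial functions
on four-space, and has Sklyanin algebras and Connes--Dubois-Violette planes among its members.
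Each $\alp$ carries a differential calculus $(\omlp,\dd)$. The main theorem of that paper,
\cite[Thm.~5.5]{lp}, states that an explicit quadratic algebra $\mlp$ is a bialgebra, that
it coacts on $\alp$ and on the calculus, and that it is universal for these properties.

In this paper we prove the theorem from the definitions, for all admissible parameters and
over any field. In \S\ref{sec:alg} and \S\ref{sec:calc} we write the relations by means of
an involutive matrix $\cR$, as is already done in \cite{lp}, and we note that the sixteen
one-forms $x_\mu\dx_\nu$ are linearly independent. In \S\ref{sec:sym} this turns the
covariance of the calculus into an equivalence: a matrix with entries in any algebra
preserves the calculus \emph{if and only if} its entries obey the relations of $\mlp$
(Corollary~\ref{cor:rep}). One direction is the coaction and the other is its universality.
Since two substitutions can be composed, the same equivalence provides the coproduct.

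The proof in \cite[\S5]{lp} works in components. It expands the transformed relations in
bases of quadratic functions and of two-forms, shows that the two resulting systems of
equations are equivalent, and then checks that the coproduct respects them. A shorter proof
can be assembled from the literature, since $\mlp$ is the FRT bialgebra \cite{frt} of $\cR$,
whose construction does not need the Yang--Baxter equation (see \cite[\S VIII.6]{kas},
\cite[\S3]{mm}, \cite[\S1]{far}). That route, the shortest earlier one we know, consists of
three verifications:
\begin{enumerate}[(1)]
\item the FRT relations generate a bi-ideal;
\item the calculus is covariant, as in Wess and Zumino \cite{wz};
\item any coaction commutes with $\cR$, because functions and two-forms determine the two
eigenspaces of $\cR$, in the manner of Manin \cite{man} and Sudbery \cite{sud}.
\end{enumerate}
We carry out only (2). Read on one-forms, that computation is reversible. This gives (3)
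with no eigenspace decomposition, and makes (1) unnecessary.

The ingredients are classical, and our contribution is this economy in their use. The
identity \eqref{key} below is the usual covariance computation for a calculus of
Wess--Zumino type. Deducing a coproduct from a universal property is an idea found in Manin
\cite{man} and Tambara \cite{tam}. Universal quantum groups of linear maps preserving
differentials were studied by Maltsiniotis \cite{mal} and Manin \cite{man2}. No result from
any of these works is assumed in what follows.

\section{The algebras $\alp$}\label{sec:alg}

Let $\K$ be a field. Algebras and their maps are unital, and Greek indices take the values
$0,1,2,3$. For $\mu\neq\nu$, the pair $(\mu',\nu')$ consists of the two remaining indices,
ordered so that $\mu'>\nu'$ exactly when $\mu>\nu$. For $\mu=\nu$ we put $\mu'=\nu'=\mu$.
Priming is an involution on pairs, and it commutes with the exchange of the two entries.

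\subsection{The relations}

\begin{defi}[{\cite[Def.~2.1]{lp}}]\label{def:lp}
Let $\ell_{\mu\nu},p_{\mu\nu}\in\K$ be such that
\begin{equation}\label{par}
\ell_{\mu\mu}=1,\qquad \ell_{\mu\nu}=\ell_{\nu\mu}=\ell_{\mu'\nu'},\qquad
p_{\mu\nu}=-p_{\nu\mu},\qquad \ell_{\mu\nu}^2+p_{\mu\nu}p_{\nu'\mu'}=1 .
\end{equation}
The graded algebra $\alp=\bigoplus_n\alp^n$ has generators $x_\mu$ of degree one and
relations $x_\mu x_\nu=\ell_{\mu\nu}x_\nu x_\mu+p_{\mu\nu}x_{\nu'}x_{\mu'}$.
\end{defi}

\subsection{Matrix notation}
Let $\cR$ be the scalar $16\times16$ matrix which acts on columns $w$, and hence on
rows $y$, by
\begin{equation}\label{R}
(\cR w)_{\mu\nu}=\ell_{\mu\nu}w_{\nu\mu}+p_{\mu\nu}w_{\nu'\mu'},\qquad
(y\cR)_{\alpha\beta}=\ell_{\beta\alpha}y_{\beta\alpha}+p_{\beta'\alpha'}y_{\beta'\alpha'} .
\end{equation}
Then $\cR^2=\II$, since \eqref{par} gives
$$
(\cR^2w)_{\mu\nu}=(\ell_{\mu\nu}^2+p_{\mu\nu}p_{\nu'\mu'})\,w_{\mu\nu}
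+\ell_{\mu\nu}(p_{\nu\mu}+p_{\mu\nu})\,w_{\mu'\nu'}=w_{\mu\nu}.
$$

For columns $u,v$ of four elements of an algebra, $u\cdot v$ is the column of the sixteen
products $u_\mu v_\nu$. The relations of $\alp$ are thus $x\cdot x=\cR\,(x\cdot x)$. For a
$4\times4$ matrix $T$ over an algebra, $T^{(2)}$ is the $16\times16$ matrix with entries
$T^{(2)}_{\mu\nu,\alpha\beta}=T_{\mu\alpha}T_{\nu\beta}$. Finally, $\mot$ is the matrix
product in which entries are multiplied by $\ot$, so that
$(T\mot u)_\mu=\sum_\alpha T_{\mu\alpha}\ot u_\alpha$. Scalar matrices can be moved
across $\mot$, and by the definition of the product in a tensor product of algebras,
\begin{equation}\label{prod}
(T\mot u)\cdot(T\mot v)=T^{(2)}\mot(u\cdot v).
\end{equation}

\section{The calculus on $\alp$}\label{sec:calc}

The algebra $\omlp$ of \cite[\S3.1]{lp} is the quotient of the free algebra on the eight
symbols $x_\mu,\dx_\mu$ by the entries of the four columns
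\begin{equation}\label{rel}
r_{u,v}:=u\cdot v-s_{u,v}\,\cR\,(v\cdot u),\qquad u,v\in\{x,\dx\},
\end{equation}
where $s_{u,v}=-1$ for $u=v=\dx$, and $s_{u,v}=1$ otherwise. It is graded both by word
length and by form degree (the number of $\dx$'s), and its part of form degree zero is
$\alp$. On the free algebra, the graded derivation $\dd$ with $x_\mu\mapsto\dx_\mu\mapsto0$
satisfies
$$
\dd r_{x,x}=r_{\dx,x}+r_{x,\dx},\qquad
\dd r_{x,\dx}=-\dd r_{\dx,x}=r_{\dx,\dx},\qquad \dd r_{\dx,\dx}=0 .
$$
It therefore descends to $\omlp$, where it is the differential of the calculus.

\begin{lem}\label{lem:indep}
In $\omlp$ the four elements $x_\mu$ are linearly independent, and so are the sixteen
elements $x_\mu\dx_\nu$.
\end{lem}

\begin{proof}
There are no relations of length one. Those of length two and form degree one are spanned
by the entries of $r_{\dx,x}=\dx\cdot x-\cR\,(x\cdot\dx)$, because
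$r_{x,\dx}=-\cR\,r_{\dx,x}$. Every nontrivial combination of these entries involves some
word $\dx_\mu\,x_\nu$, so none is a relation among the $x_\mu\dx_\nu$ alone.
\end{proof}

\section{Symmetries of the calculus}\label{sec:sym}

As in \cite[\S5.1]{lp}, we consider bialgebras $\B$ with a left coaction
$\rho:\alp\to\B\ot\alp$ subject to two requirements:
\begin{enumerate}[(I)]
\item $\rho$ is an algebra map, and $\rho(\alp^n)\subseteq\B\ot\alp^n$ for all $n$;
\item $\rho$ extends to a coaction on $\omlp$ which is an algebra map and satisfies
$\rho\circ\dd=(\id\ot\dd)\circ\rho$.
\end{enumerate}

\subsection{Linear substitutions}
For the moment $\B$ need only be an algebra.

\begin{prop}\label{prop:key}
Let $T$ be a $4\times4$ matrix over an algebra $\B$. The substitution
$$
x\mapsto T\mot x,\qquad \dx\mapsto T\mot\dx
$$
defines an algebra map $\delta_T:\omlp\to\B\ot\omlp$ if and only if $T^{(2)}$ commutes
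with $\cR$. In that case $\delta_T$ preserves both gradings of $\omlp$, and
$\delta_T\circ\dd=(\id\ot\dd)\circ\delta_T$.
\end{prop}

\begin{proof}
By \eqref{prod} and the relation $u\cdot v=s_{u,v}\cR\,(v\cdot u)$ of $\omlp$, the
substitution sends $r_{u,v}$ to
\begin{equation}\label{key}
T^{(2)}\mot(u\cdot v)-s_{u,v}\,\cR\,T^{(2)}\mot(v\cdot u)
=s_{u,v}\,\big(T^{(2)}\cR-\cR\,T^{(2)}\big)\mot(v\cdot u).
\end{equation}
If the commutator is zero, all the relations are preserved. Conversely, if \eqref{key}
vanishes for $v=x$ and $u=\dx$, the commutator is zero by Lemma~\ref{lem:indep}.

The gradings are preserved on generators, hence everywhere. The maps $\delta_T\circ\dd$ and
$(\id\ot\dd)\circ\delta_T$ agree on generators, and both obey the rule
$D(ab)=D(a)\,\delta_T(b)+(-1)^{k}\delta_T(a)\,D(b)$ for $a$ of form degree $k$.
So they are equal.
\end{proof}

\subsection{The bialgebra $\mlp$}

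\begin{defi}[{\cite[Def.~5.1]{lp}}]\label{def:M}
The graded algebra $\mlp$ is generated by the entries, of degree one, of a matrix
$M=(M_{\mu\alpha})$, with relations
\begin{align*}
M_{\mu\alpha}M_{\nu\beta}={}&\ell_{\mu\nu}\ell_{\beta\alpha}\,M_{\nu\beta}M_{\mu\alpha}
+p_{\mu\nu}\ell_{\beta\alpha}\,M_{\nu'\beta}M_{\mu'\alpha}\\
&+\ell_{\mu\nu}p_{\beta'\alpha'}\,M_{\nu\beta'}M_{\mu\alpha'}
+p_{\mu\nu}p_{\beta'\alpha'}\,M_{\nu'\beta'}M_{\mu'\alpha'} .
\end{align*}
\end{defi}

By \eqref{R} these relations are the entries of $M^{(2)}=\cR M^{(2)}\cR$. As $\cR^2=\II$,
they say that $M^{(2)}$ commutes with $\cR$. We can then restate Proposition~\ref{prop:key}.

\begin{cor}\label{cor:rep}
The algebra map $\delta_T$ exists if and only if $M\mapsto T$ defines an algebra map
$\mlp\to\B$. \qed
\end{cor}

The theorem of Landi and Pagani follows by choosing $T$ appropriately.

\begin{thm}\label{thm:main}
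The algebra $\mlp$ is a bialgebra with $\Delta(M)=M\mot M$ and $\varepsilon(M)=\II$.
The formula $\delta(x)=M\mot x$ makes $\alp$ a left $\mlp$-comodule algebra, and $\delta$
satisfies {\rm(I)} and {\rm(II)}. Moreover, for every bialgebra $\B$ with a coaction $\rho$
satisfying {\rm(I)} and {\rm(II)}, there is a unique bialgebra map $f:\mlp\to\B$ such that
$\rho=(f\ot\id)\circ\delta$, on $\alp$ and on $\omlp$.
\end{thm}

\begin{proof}
\emph{The bialgebra and its coaction.}
Taking $T=M$ gives an algebra map $\delta:=\delta_M$, which commutes with $\dd$ and
preserves the gradings. In particular it restricts to $\alp$. The algebra maps
$$
(\id\ot\delta)\circ\delta:\omlp\to(\mlp\ot\mlp)\ot\omlp,\qquad \id:\omlp\to\K\ot\omlp
$$
are the substitutions with matrices $M\mot M$ and $\II$. By Corollary~\ref{cor:rep},
$\Delta$ and $\varepsilon$ are therefore well-defined algebra maps. The coalgebra and
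comodule axioms are now equalities between algebra maps. On generators they read
$$
(M\mot M)\mot u=M\mot(M\mot u),\qquad \II\mot u=u,\qquad M\mot\II=M,
$$
for $u=M,x,\dx$, and these are rules of matrix multiplication.

\emph{Universality.}
By (I), $\rho(x)=T\mot x$ for some matrix $T$ over $\B$, which is unique since the $x_\mu$
are independent. By (II), $\rho(\dx)=T\mot\dx$, so that $\rho=\delta_T$. The equation
$\rho=(f\ot\id)\circ\delta$ for an algebra map $f$ thus means $f(M)=T$, and by
Corollary~\ref{cor:rep} there is exactly one such $f$. The comodule axioms for $\rho$,
evaluated on $x$, give $\Delta_\B(T)=T\mot T$ and $\varepsilon_\B(T)=\II$. Hence $f$
respects coproducts and counits.
\end{proof}

No grading on $\B$ was needed. If $\B$ is graded and the coefficients $T_{\mu\alpha}$ of
its coaction have degree one, then $f$ is graded. So $\mlp$ is also initial among graded
bialgebras, which is the formulation in \cite{lp}.

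\begin{rem}
Apart from matching our notation with the explicit relations of \cite{lp}, the only property
of $\cR$ that we used is $\cR^2=\II$. Theorem~\ref{thm:main} therefore holds, with the same
proof, for any involutive matrix $\cR$ and any finite number of generators, once the algebras
are defined by \eqref{rel} and by $M^{(2)}\cR=\cR M^{(2)}$. This includes the calculi that
Dubois-Violette and Landi \cite{dvl} attach to arbitrary real quadratic algebras.
\end{rem}

\end{document}
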